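\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm,cite,slashed}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\thefootnote}{\#\arabic{footnote}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ph}{\hat{\bm p}}
\newcommand{\zh}{\hat{\bm z}}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}

\begin{center}
{\Large\bf Sum rules for $b\to c$ meson and baryon decays\\[2mm] beyond the heavy-quark limit}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the heavy-quark sum rule for $b\to c$ semileptonic decays to first order in $\Lambda_{\rm QCD}/m_Q$, for hadrons of any spin, for any dimension-six interaction, and to all orders in $\alpha_s$.
At fixed $q^2$, the squared amplitude summed over any charm-hadron doublet is a linear combination of those of four modes: $B\to D$, longitudinal and transverse $B\to D^*$, and $\Lambda_b\to\Lambda_c$.
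The coefficients are independent of new physics and require no scalar or tensor form factors. For $B_{(s)}$ decays they can all be measured in the light-lepton modes.
We also remove the sum over the doublet. In the heavy-quark limit every individual channel is a non-negative combination of the three mesonic modes, and at first order the spectrum of a single hadron obeys a five-term relation.
The results are applied to $\Omega_b\to\Omega_c^{(*)}$ and to the $P$-wave charm mesons.
\end{abstract}

\hrule
\tableofcontents
\vskip .2in
\hrule

\section{Introduction}
\label{sec:intro}

The ratios $R_{H_c}=\mathrm{BR}(H_b\to H_c\tau\bar\nu)/\mathrm{BR}(H_b\to H_c\,l\bar\nu)$, with $l=e,\mu$, test lepton universality, and the world averages of $R_D$ and $R_{D^*}$ lie above their Standard Model (SM) values~\cite{HFLAV}.
Since one quark-level process drives all these channels, they are correlated in a way that does not depend on the new physics (NP) involved.
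The best-known example is
\begin{align}
\frac{R_{\Lambda_c}}{R_{\Lambda_c}^{\rm SM}}\approx\frac14\,\frac{R_D}{R_D^{\rm SM}}+\frac34\,\frac{R_{D^*}}{R_{D^*}^{\rm SM}}\,.
\label{eq:R}
\end{align}
It was first found numerically~\cite{Blanke,Fedele,Duan}, then traced to the heavy-quark symmetry~\cite{EIMW1,EIMW2} and extended to angular observables~\cite{Angular}.

The general relation behind Eq.~\eqref{eq:R} was obtained by Endo, Iguro, Mishima and Watanabe~\cite{EIMW3}.
Let $W_H$ be the squared amplitude for the decay of an unpolarized bottom hadron, summed over a heavy-quark spin doublet $H$ of charm hadrons.
They showed that, in the heavy-quark limit,
\begin{align}
W_H=N\times\frac12\sum_{\lambda_c,\lambda_b}\big|M_{\lambda_c,\lambda_b}\big|^2\,,
\label{eq:old}
\end{align}
where $M$ is the quark-level amplitude and $N$ is a squared Isgur--Wise (IW) form factor.
Later studies treated massive right-handed neutrinos~\cite{Sterile}, $SU(3)$ partners~\cite{SU3} and orbitally excited hadrons~\cite{Excited}.
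In these works the deviations from the limit are evaluated numerically, channel by channel, from given sets of form factors.
For excited states they were found to be sizable, especially with tensor operators, and the form factors are too poorly known to make the sum rules predictive~\cite{Excited}.
Equation~\eqref{eq:old} thus has two restrictions: it is violated at first order in $\varepsilon=\Lambda_{\rm QCD}/m_c$, and it does not describe a single member of a doublet.

In this paper, we lift both restrictions.
Let $\Delta_0$, $\Delta_\parallel$, $\Delta_\perp$ and $\Delta_\Lambda$ be the squared amplitudes of $B\to D$, longitudinal $B\to D^*$, transverse $B\to D^*$ and $\Lambda_b\to\Lambda_c$, each divided by an NP-independent normalization.
Our main result is that, for any initial hadron and any final doublet,
\begin{align}
W_H=N_0\Delta_0+N_\parallel\Delta_\parallel+N_\perp\Delta_\perp
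+N\,(r_H-1)\big(\Delta_0+\Delta_\parallel+\Delta_\perp-\Delta_\Lambda\big)+\Ord(\varepsilon^2)\,,
\label{eq:main0}
\end{align}
where all channels are taken at the same dilepton mass $q^2$.
The relation holds before the integration over lepton angles, for arbitrary NP, and to all orders in $\alpha_s$.
Its coefficients are fixed by the vector and axial-vector form factors alone.
For an individual hadron or a multi-body final state, we show that the first three terms, with non-negative coefficients, give the complete answer in the heavy-quark limit. We determine the first-order corrections in this case as well.

The derivation combines two known tools.
One is the spin decomposition picture~\cite{Politzer,Zalewski}, which underlies Ref.~\cite{EIMW3}.
The other is the reparametrization invariance of the heavy-quark effective theory (HQET)~\cite{LukeManohar}.
Neubert showed that it fixes the $1/m_Q$ terms of the currents to all orders in $\alpha_s$, and that the matching coefficients are to be evaluated for free quarks with the physical $q^2$~\cite{NeubertRPI}.
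First-order form factors have long been known for particular transitions~\cite{Luke,GGW,LLSW,BLPR}, and their connection with Wigner rotations was discussed in the quark model in Ref.~\cite{CloseLi}.
Our additional step is to treat the residual transverse momentum as a tilt of the quark decay axis in the dilepton rest frame. This reduces the first-order corrections, for every spin and every operator, to a few universal structures, which can then be eliminated between channels.

The sum rules are derived in Sec.~\ref{sec:construction} and applied in Sec.~\ref{sec:examples}.
Section~\ref{sec:summary} contains a summary and a discussion of their limitations.
Appendix~\ref{app:aux} collects the spin algebra, Appendix~\ref{app:amp} lists the tree-level amplitudes, and Appendix~\ref{app:IW} relates our parameters to the subleading IW functions and checks the results against known form factors.

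\section{Construction of the sum rules}
\label{sec:construction}

We consider $H_b\to X\,l\bar\nu$ with $l=e,\mu,\tau$, where $H_b$ has spin $J$ and $X$ contains one charm quark.
The masses are $m_b+\bar\Lambda$ and $m_c+\bar\Lambda'$, with $\bar\Lambda,\bar\Lambda'=\Ord(\Lambda_{\rm QCD})$, and the four-velocities are $v$ and $v'$.
We expand in $\varepsilon$ at fixed $m_c/m_b$ and fixed recoil $w=v\cdot v'>1$.
Logarithms of $m_Q$ are not displayed in error terms, and QED corrections are neglected.

For $\mathcal H_{\rm eff}=\sum_n C_n(\bar c\,\Gamma_n b)(\bar l\,\Gamma_n'\nu)$, the amplitude and its spin-averaged square are
\begin{align}
\mathcal M=\langle X|\bar c\,\Gamma b|H_b\rangle\,,\qquad
\Gamma=\sum_n C_n\Gamma_n\,\langle l\bar\nu|\bar l\,\Gamma_n'\nu|0\rangle\,,\qquad
W_X=\frac{1}{2J+1}\sum|\mathcal M|^2\,,
\end{align}
where the last sum runs over the hadronic states.
All dependence on the NP and on the leptons is contained in the Dirac matrix $\Gamma$.
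We derive identities among the Hermitian forms $W_X$ for an arbitrary $4\times4$ matrix $\Gamma$. They therefore hold for any Wilson coefficients and any lepton masses, momenta and spins.

We work in the rest frame of the lepton pair, with the $z$ axis along the common three-momentum of $H_b$ and $X$.
Different channels are compared at the same $q^2$ and the same lepton momenta in this frame, so that they share the same $\Gamma$.
Each measured distribution equals $W_X$ times a known phase-space factor.
The indices $i,j$ run over $x,y$, with $\epsilon_{xy}=1$, and $m,n$ run over $x,y,z$.

\subsection{Quark-level amplitude}
\label{sec:quark}

Free $b$ and $c$ quarks with momentum transfer $q$ have a common three-momentum $p\,\ph$, whose magnitude is fixed by
\begin{align}
\sqrt{m_b^2+p^2}-\sqrt{m_c^2+p^2}=\sqrt{q^2}\,.
\end{align}
Let $M(\ph)$ be their transition amplitude, a $2\times2$ matrix in the spin basis defined by pure boosts.
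It includes hard-gluon corrections to all orders; that is, it is the on-shell vertex with infrared poles subtracted, which is the HQET matching coefficient.\footnote{We use pole masses. Their renormalon ambiguity cancels against that of the matching coefficients~\cite{NeubertSachrajda}.}

Under rotations and parity, the sixteen components of $\Gamma$ form two scalars, two pseudoscalars, two polar vectors and two axial vectors.
Since $M(\ph)$ is linear in $\Gamma$ and covariant, its most general form is
\begin{align}
M(\ph)=S+\bm U\cdot\ph+(S'+\bm A\cdot\ph)\,\bm\sigma\cdot\ph
+\bm\sigma\cdot\big[\bm A'-(\bm A'\cdot\ph)\,\ph+i\,\ph\times\bm U'\big]\,.
\label{eq:Mgeneral}
\end{align}
Here $S$ is a linear combination of the scalars, $S'$ of the pseudoscalars, $\bm U$ and $\bm U'$ of the polar vectors, and $\bm A$ and $\bm A'$ of the axial vectors.
The coefficients are perturbative functions of $q^2$, given at tree level in Appendix~\ref{app:amp}.

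We write $M\equiv M(\zh)=M_0+M_\parallel\sigma_z+\bm M_\perp\cdot\bm\sigma$, and define a second matrix $\widetilde M$ with the same decomposition:
\begin{align}
M_0&=S+U_z\,,& M_\parallel&=S'+A_z\,,& \bm M_\perp&=\bm A'_\perp+i\,\zh\times\bm U'\,,
\label{eq:Mcomp}\\
\widetilde M_0&=2U'_z\,,& \widetilde M_\parallel&=2A'_z\,,& \widetilde{\bm M}_\perp&=\bm A_\perp+i\,\zh\times\bm U\,.
\label{eq:Mtilde}
\end{align}
For $\alpha=0,\parallel,\perp$, the bilinears we need are
\begin{align}
P_\alpha=|M_\alpha|^2\,,\quad Q_\alpha=M_\alpha^*\cdot\widetilde M_\alpha\,,\quad
P=\sum_\alpha P_\alpha=\tfrac12\tr M^\dagger M\,,\quad
Q=\sum_\alpha Q_\alpha=\tfrac12\tr M^\dagger\widetilde M\,.
\end{align}
None of them depends on the hadrons, and Eq.~\eqref{eq:old} reads $W_H=NP$.

Tilting the quark axis away from $\zh$ changes the amplitude by (see Appendix~\ref{app:aux})
\begin{align}
\frac{\partial M(\ph)}{\partial\hat p_i}\bigg|_{\ph=\zh}&=\mathcal D_i-\frac i2\,\epsilon_{ij}\,[\sigma_j,M]\,,
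\label{eq:tilt}\\
\mathcal D_i&=U_i+A_i\sigma_z-A'_z\sigma_i-iU'_z\,\epsilon_{ij}\sigma_j\,.
\label{eq:D}
\end{align}
The commutator only rotates the quark spins. The remaining part is related to $\widetilde M$ by
\begin{align}
i\,\epsilon_{ij}\,\mathcal D_i\,\sigma_j=\widetilde M\,.
\label{eq:DM}
\end{align}

\subsection{Weak current at first order}
\label{sec:current}

We use the following result of Ref.~\cite{NeubertRPI}.
Through order $1/m_Q$ and to all orders in $\alpha_s$, the current $\bar c\,\Gamma b$ is obtained from its leading-order HQET expansion by the replacements
\begin{align}
v\to v+\frac{k}{m_b}\,,\quad v'\to v'+\frac{k'}{m_c}\,,\quad
h_v\to\Big(1+\frac{\slashed k}{2m_b}\Big)h_v\,,\quad
\bar h'_{v'}\to\bar h'_{v'}\Big(1+\frac{\slashed k'}{2m_c}\Big)\,.
\end{align}
They are made everywhere, including in the argument of the matching coefficients.
Here $k=iD$ acts on the bottom field $h_v$, and $k'=-i\overleftarrow D$ acts on the charm field $\bar h'_{v'}$.
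In other words, the coefficient of the HQET fields is the on-shell vertex at momenta $m_bv+k$ and $m_cv'+k'$, expanded to first order in $k$ and $k'$.

Between hadron states, the equations of motion and translation invariance give
\begin{align}
v\cdot k=0\,,\qquad v'\cdot k'=0\,,\qquad k-k'=q-m_bv+m_cv'=\bar\Lambda v-\bar\Lambda'v'\,.
\label{eq:eom}
\end{align}
Corrections to the first two conditions affect the current only at $\Ord(\varepsilon^2)$.
For $w>1$, Eq.~\eqref{eq:eom} fixes the time and $z$ components of both $k$ and $k'$ to be ordinary numbers.
These conditions are the linearized statement that both quarks are on shell and that their momenta differ by $q$.
Hence the longitudinal components shift the quark momenta precisely to the free-quark values of Sec.~\ref{sec:quark}, whatever $\bar\Lambda$ and $\bar\Lambda'$ are.

The transverse components remain operators, and Eq.~\eqref{eq:eom} gives $k_i=k'_i$.
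To first order they rotate the common direction of the two quarks to $\ph=\zh+\bm k_\perp/p$.
In addition, the spinors reached by boosting from $v$ and $v'$ differ from the basis of Sec.~\ref{sec:quark} by Wigner rotations about $\zh\times\bm k_\perp$.
Using Eq.~\eqref{eq:tilt}, we obtain
\begin{align}
\bar c\,\Gamma b=\psi_c^\dagger\Big[M+\frac{k_i}{p}\,\mathcal D_i
+i\,\epsilon_{ij}k_i\big(\omega\,\sigma_jM+\omega'M\sigma_j\big)\Big]\psi_b+\Ord(\varepsilon^2)\,,
\label{eq:current}
\end{align}
where $\psi_b$ and $\psi_c$ are the two-component HQET fields.
The real numbers $\omega,\omega'=\Ord(1/m_Q)$ collect the Wigner rotations and the commutator in Eq.~\eqref{eq:tilt}.
They are independent of $\Gamma$, and their values will not be needed.

Two symmetries of the strong interaction leave $v$ and $v'$ unchanged and will be used repeatedly.
The first is the group $O(2)$ of rotations about the $z$ axis and reflections in planes containing it.
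The second is the antiunitary product $PT$, which preserves momenta and reverses spins.

\subsection{Sum rule for doublets}
\label{sec:doublet}

Let the light degrees of freedom of $H_b$ have angular momentum $s_\ell$, with generators $\bm s$.
An unpolarized hadron is described by the normalized projector onto spin $J$,
\begin{align}
\rho=\frac{1+\kappa\,\bm\sigma\cdot\bm s}{2(2s_\ell+1)}\,,\qquad
\kappa=\begin{cases}1/(s_\ell+1)&\text{for }J=s_\ell+\frac12\,,\\[1mm]-1/s_\ell&\text{for }J=s_\ell-\frac12\,.\end{cases}
\label{eq:rho}
\end{align}
Thus $\kappa=-2$ for $B_{(s)}$ and $\kappa=-1$ for $\Omega_b$, while the spin term is absent for $\Lambda_b$ and $\Xi_b$.

The final state is a doublet $H$ with light angular momentum $s_{\ell'}$, treated in the narrow-width approximation.
At fixed $q^2$, its hyperfine splitting changes $v'$ only at $\Ord(\varepsilon^2)$.
The first-order corrections to the hadron states come from the kinetic and chromomagnetic operators of the HQET Lagrangian.
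The former do not act on the heavy spins. The latter insert one Pauli matrix to the left of $M$ for the charm quark, or to the right for the bottom quark.
Together with Eq.~\eqref{eq:current}, this shows that all the amplitudes are matrix elements of one operator on (heavy spin)$\,\otimes\,$(light states),
\begin{align}
\mathcal A=M\otimes L+\mathcal D_i\otimes K_i+\sigma_mM\otimes G_m+M\sigma_m\otimes G'_m+\Ord(\varepsilon^2)\,.
\label{eq:A}
\end{align}
The matrices $L$, $K_i$, $G_m$ and $G'_m$ map the initial light multiplet to the final one and are independent of $\Gamma$.
$L$ is the light overlap, including the kinetic corrections, and $K_i=\Ord(\varepsilon)$ is the matrix element of $k_i/p$.
The axial vectors $G_m,G'_m=\Ord(\varepsilon)$ contain the chromomagnetic insertions and the terms with $\omega$ and $\omega'$.\footnote{Mixing with other doublets is included in $G_m$, provided that it is $\Ord(\varepsilon)$. Nearly degenerate doublets have to be summed together. The results of Sec.~\ref{sec:single} need no such assumption.}

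The two members of $H$ span the whole final spin space, so that $W_H=\tr(\mathcal A^\dagger\mathcal A\,\rho)$.
Every trace over the light states is an $O(2)$-invariant tensor.
Since there is no invariant transverse vector and no invariant axial vector,
\begin{align}
\tr(L^\dagger Ls_m)=\tr(L^\dagger K_i)=\tr(L^\dagger G_m)=\tr(L^\dagger G'_m)=0\,.
\end{align}
With $N=\tr(L^\dagger L)/(2s_\ell+1)$, what remains is
\begin{align}
W_H=NP+\frac{\kappa}{2s_\ell+1}\re\Big[&\tr(M^\dagger\mathcal D_i\sigma_m)\tr(L^\dagger K_is_m)
+\tr(M^\dagger\sigma_mM\sigma_n)\tr(L^\dagger G_ms_n)\nonumber\\
&+\tr(M^\dagger M\sigma_m\sigma_n)\tr(L^\dagger G'_ms_n)\Big]+\Ord(\varepsilon^2)\,.
\label{eq:trace}
\end{align}
The invariant tensors $\tr(L^\dagger G_ms_n)$ and $\tr(L^\dagger G'_ms_n)$ are diagonal, with equal $xx$ and $yy$ entries.
By Eq.~\eqref{eq:sandwich}, the last two terms are therefore combinations of $P_0$, $P_\parallel$ and $P_\perp$.

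In the first term, $O(2)$ invariance requires
\begin{align}
\tr(L^\dagger K_is_z)=0\,,\qquad
\tr(L^\dagger K_is_j)=\tfrac12\,\epsilon_{ij}\tr\big[L^\dagger(\bm K\times\bm s)_z\big]\,,
\end{align}
and Eq.~\eqref{eq:DM} turns the heavy-spin trace into $\epsilon_{ij}\tr(M^\dagger\mathcal D_i\sigma_j)=-2iQ$.
The operation $PT$ maps each light multiplet onto itself, leaves $L$ and $K_i$ unchanged, and reverses $\bm s$.
The light trace is thus purely imaginary, and we find
\begin{align}
W_H&=N_0P_0+N_\parallel P_\parallel+N_\perp P_\perp+2N\beta_H\re Q+\Ord(\varepsilon^2)\,,
\label{eq:WH}\\
\beta_H&=\frac{\kappa}{2}\,\frac{\im\tr\big[L^\dagger(\bm K\times\bm s)_z\big]}{\tr(L^\dagger L)}\,,\qquad N_\alpha=N\big[1+\Ord(\varepsilon)\big]\,.
\label{eq:betaH}
\end{align}
Apart from the three normalizations, the entire first-order correction is one universal structure, $\re Q$.
Its coefficient measures the correlation between the light spin and the transverse momentum of the heavy quark.

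We now express the four structures in Eq.~\eqref{eq:WH} through physical decays.
For $\Lambda_b\to\Lambda_c$, both light spins vanish, and $O(2)$ invariance gives $K_i=G_m=G'_m=0$.
This is the known result~\cite{GGW,NeubertRPI} that $\mathcal A$ is proportional to $M$. With $N^\Lambda=|L|^2$,
\begin{align}
\Delta_\Lambda\equiv\frac{W_{\Lambda_c}}{N^\Lambda}=P+\Ord(\varepsilon^2)\,.
\label{eq:DeltaLambda}
\end{align}

For $B\to D^{(*)}$, let $\bm\sigma^\ell=2\bm s$.
Covariance under $O(2)$ implies that $L$ is a number, that $G_m$ and $G'_m$ are proportional to $\sigma^\ell_m$ with equal coefficients for $m=x,y$, and that $K_i=-i\beta L\,\epsilon_{ij}\sigma_j^\ell$.
Equation~\eqref{eq:betaH} identifies $\beta$ with the value of $\beta_H$ for this transition.
On the spin singlet $|0\rangle$ we have $\bm\sigma^\ell|0\rangle=-\bm\sigma|0\rangle$.
Hence the second term of Eq.~\eqref{eq:A} acts as $\beta L\widetilde M$, and the last two only rescale the components $M_\alpha$.
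In the final state, $|0\rangle$ is the $D$ meson and $\sigma_m|0\rangle$ is the $D^*$ meson polarized along the $m$ axis.
The amplitudes for $D$, longitudinal $D^*$ and transverse $D^*$ are therefore
\begin{align}
\mathcal M_\alpha=z_\alpha\big(M_\alpha+\beta\widetilde M_\alpha\big)+\Ord(\varepsilon^2)\,,\qquad\alpha=0,\parallel,\perp\,,
\label{eq:Bamp}
\end{align}
with $\Gamma$-independent factors $z_\alpha=L\,[1+\Ord(\varepsilon)]$.
Setting $N_\alpha^B=|z_\alpha|^2$, we obtain
\begin{align}
\Delta_\alpha\equiv\frac{|\mathcal M_\alpha|^2}{N^B_\alpha}=P_\alpha+2\beta\re Q_\alpha+\Ord(\varepsilon^2)\,.
\label{eq:DeltaB}
\end{align}
In terms of the standard subleading IW function $\eta(w)$, Appendix~\ref{app:IW} gives
\begin{align}
\beta=-\frac{\bar\Lambda_B\,\eta(w)}{w+1}\,\frac{\sqrt{q^2}}{m_bm_c}\,,
\label{eq:beta}
\end{align}
where $\bar\Lambda_B$ and $w$ refer to $B\to D^{(*)}$.
We assume $\eta(w)\neq0$, as indicated by QCD sum rules~\cite{LNN}.

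Equations~\eqref{eq:DeltaLambda} and \eqref{eq:DeltaB} imply
\begin{align}
\Delta_0+\Delta_\parallel+\Delta_\perp-\Delta_\Lambda&=2\beta\re Q+\Ord(\varepsilon^2)\,,\\
\sum_\alpha N_\alpha\Delta_\alpha&=\sum_\alpha N_\alpha P_\alpha+2N\beta\re Q+\Ord(\varepsilon^2)\,.
\end{align}
Substituting them into Eq.~\eqref{eq:WH}, we arrive at the sum rule
\begin{align}
\boxed{\;W_H=\sum_\alpha N_\alpha\Delta_\alpha+N\,(r_H-1)\Big(\sum_\alpha\Delta_\alpha-\Delta_\Lambda\Big)+\Ord(\varepsilon^2)\,,\qquad r_H=\frac{\beta_H}{\beta}\,.\;}
\label{eq:main}
\end{align}
The ratio $r_H$ is of order $\varepsilon^0$, and $N$ may be replaced by any of the $N_\alpha$ at this accuracy.
For $\varepsilon\to0$ the bracket vanishes and $N_\alpha\to N$, which returns Eq.~\eqref{eq:old}.
If $s_\ell=0$, then $N_\alpha=N$ and $r_H=0$, and only $\Delta_\Lambda$ survives.

The number of reference modes cannot be reduced.
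We show in Appendix~\ref{app:amp} that $P_0$, $P_\parallel$, $P_\perp$ and $\re Q$ are linearly independent functions of the Wilson coefficients, even after the integration over lepton angles.
In particular, no NP-independent choice of coefficients can produce a linear relation among $\Delta_0$, $\Delta_\parallel$, $\Delta_\perp$ and $\Delta_\Lambda$ alone that holds through first order at a common $q^2$.
The leading order would force it to be proportional to $\sum_\alpha\Delta_\alpha-\Delta_\Lambda$, and $\Ord(\varepsilon)$ changes of the coefficients cannot cancel $2\beta\re Q$.

\subsection{Sum rules for individual channels}
\label{sec:single}

Now let $X$ be any $O(2)$-invariant set of final states with a given invariant mass.
It may be a single hadron with arbitrary mixing, a hadron with a given absolute helicity, or a system such as $D\pi$ integrated over its internal angles.
We take the matrix element of Eq.~\eqref{eq:current} without expanding the hadron states.
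The terms with $\omega$ and $\omega'$ are linear in the components of $M$, so that
\begin{align}
\mathcal M=M_0Z_0+M_\parallel Z_\parallel+\bm M_\perp\cdot\bm Z_\perp
+U'_zT_1+A'_zT_2+(i\zh\times\bm U)\cdot\bm T_3+\bm A_\perp\cdot\bm T_4+\Ord(\varepsilon^2)\,.
\label{eq:singleamp}
\end{align}
The hadronic matrix elements $Z_\alpha$ and $T_n=\Ord(\varepsilon)$ do not depend on $\Gamma$.

Under $O(2)$, $M_0$ and $U'_z$ are invariant, $M_\parallel$ and $A'_z$ change sign under reflections, and the other three coefficients belong to the same two-dimensional irreducible representation.
After the sum over hadronic states, Schur's lemma allows one bilinear for each pair in the same representation and no others.
Therefore
\begin{align}
W_X=\sum_\alpha N_\alpha P_\alpha+2\re\Big[\theta_1M_0^*U'_z+\theta_2M_\parallel^*A'_z
+\bm M_\perp^*\cdot\big(\theta_3\,i\zh\times\bm U+\theta_4\bm A_\perp\big)\Big]+\Ord(\varepsilon^2)\,,
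\label{eq:WX}
\end{align}
where $\theta_n=\Ord(\varepsilon)$, and the $N_\alpha$ are non-negative because they are sums of $|Z_\alpha|^2$.
Unlike in the doublet sum, the $N_\alpha$ now differ from each other already at leading order.

In the heavy-quark limit, Eq.~\eqref{eq:WX} becomes
\begin{align}
\boxed{\;W_X=N_0\Delta_0+N_\parallel\Delta_\parallel+N_\perp\Delta_\perp+\Ord(\varepsilon)\,,\qquad N_\alpha\geq0\,.\;}
\label{eq:three}
\end{align}
The ratio of $W_X$ to its SM value is then a weighted mean of three mesonic ratios.
Denoting the average over lepton angles by a bar, we have, in this limit and without any form-factor input,
\begin{align}
\min_\alpha\frac{\bar\Delta_\alpha}{\bar\Delta_\alpha^{\rm SM}}\;\leq\;\frac{\bar W_X}{\bar W_X^{\rm SM}}\;\leq\;\max_\alpha\frac{\bar\Delta_\alpha}{\bar\Delta_\alpha^{\rm SM}}\,.
\label{eq:ineq}
\end{align}

To go to first order, we take $X$ to be a narrow hadron.
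By Eq.~\eqref{eq:D}, the operators that multiply $M_0$ and $U'_z$ are $1$ and $-i\epsilon_{ij}k_i\sigma_j/p$, and both are even under $PT$.
Those that multiply the other five coefficients in Eq.~\eqref{eq:singleamp} are $\sigma_z$, $\bm\sigma_\perp$, $-k_i\sigma_i/p$, $i\bm k\times\zh/p$ and $\sigma_z\bm k_\perp/p$, and all are odd.
Hence the $\theta_n$ are real.
The angular average leaves only two interference terms (see Appendix~\ref{app:aux}),
\begin{align}
I_V=\tfrac13\re\overline{\bm U^*\cdot\bm U'}\,,\qquad I_A=\tfrac13\re\overline{\bm A^*\cdot\bm A'}\,,
\end{align}
and we obtain
\begin{align}
\bar W_X=\sum_\alpha N_\alpha\bar P_\alpha+2(\theta_1+2\theta_3)\,I_V+2(\theta_2+2\theta_4)\,I_A+\Ord(\varepsilon^2)\,.
\label{eq:WXbar}
\end{align}
The $q^2$ spectra of all narrow hadrons thus lie in one five-dimensional space of functions of the Wilson coefficients. Any six of them obey an NP-independent linear relation through first order.

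For an explicit form, we add one reference observable, the transverse spin transfer in $\Lambda_b\to\Lambda_c$.
Normalized as in Eq.~\eqref{eq:DeltaLambda}, it is $\Delta_\Lambda^t=\frac14\tr(M^\dagger\sigma_iM\sigma_i)=P_0-P_\parallel$.
The averages of Eq.~\eqref{eq:DeltaB} are
\begin{align}
\bar\Delta_0=\bar P_0+4\beta I_V\,,\qquad
\bar\Delta_\parallel=\bar P_\parallel+4\beta I_A\,,\qquad
\bar\Delta_\perp=\bar P_\perp+4\beta(I_V+I_A)\,,
\end{align}
so that the two interference terms can be isolated,
\begin{align}
\delta_\pm\equiv\frac14\Big(\sum_\alpha\bar\Delta_\alpha-\bar\Delta_\Lambda\Big)\pm\frac12\big(\bar\Delta_0-\bar\Delta_\parallel-\bar\Delta_\Lambda^t\big)\,,\qquad
\delta_+=4\beta I_V\,,\quad\delta_-=4\beta I_A\,,
\end{align}
up to $\Ord(\varepsilon^2)$. Equation~\eqref{eq:WXbar} then becomes the five-term sum rule
\begin{align}
\bar W_X=\sum_\alpha N_\alpha\bar\Delta_\alpha
&+\Big(\frac{\theta_1+2\theta_3}{2\beta}-N_0-N_\perp\Big)\delta_+\nonumber\\
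&+\Big(\frac{\theta_2+2\theta_4}{2\beta}-N_\parallel-N_\perp\Big)\delta_-+\Ord(\varepsilon^2)\,.
\label{eq:five}
\end{align}

\section{Explicit examples}
\label{sec:examples}

\subsection{Sum rule for $B_{(s)}$ decays without form-factor input}
\label{sec:data}

Since Eq.~\eqref{eq:WH} holds for every $\Gamma$, its four coefficients can be read off from four choices of $\Gamma$.
Using the tree-level amplitudes of Appendix~\ref{app:amp}, we find
\begin{align}
\frac{W_H}{P}=
\begin{cases}
N_0\Big(1+\dfrac{4\beta_H\sqrt{q^2}}{m_b+m_c}\Big)&\text{for }\Gamma=\gamma^3\,,\\[4mm]
N_\parallel\Big(1+\dfrac{4\beta_H\sqrt{q^2}}{m_b-m_c}\Big)&\text{for }\Gamma=\gamma^3\gamma_5\,,\\[4mm]
N_\perp\big(1+2\beta_H\,e^{\pm y_b}\big)&\text{for }\Gamma=\bm n_\pm\cdot\bm\gamma\,(1-\gamma_5)\,.
\end{cases}
\label{eq:fix}
\end{align}
Here $\sinh y_b=p/m_b$, and $\bm n_\pm$ are the two circular polarization vectors, with $\bm n_+$ giving the larger $P$.
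The ratio of the two entries in the last line determines $\beta_H$, and the $N_\alpha$ follow.
Hard-gluon corrections change the kinematic factors by calculable terms of $\Ord(\alpha_s)$, which does not affect the solvability.
For any doublet, therefore, Eq.~\eqref{eq:main} requires only vector and axial-vector form factors, although it covers scalar and tensor NP.

For $B$ and $B_s$ decays, the four quantities in Eq.~\eqref{eq:fix} are observables.
Suppose that the $e$ and $\mu$ modes are described by the SM, and neglect these lepton masses.
The angular distribution then consists of terms proportional to $(1\pm\cos\theta_l)^2$ and $\sin^2\theta_l$.
The former give the last line of Eq.~\eqref{eq:fix}, and the latter gives the sum of $W_H$ for $\gamma^3$ and $\gamma^3\gamma_5$.
These two contributions populate different hadrons.
Because the initial spin is zero, reflection symmetry allows $\gamma^3$ to produce only the member of the doublet with parity $(-1)^{J'+1}$, where $J'$ is its spin, and $\gamma^3\gamma_5$ only the member with parity $(-1)^{J'}$.

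The same procedure applied to $B\to D^{(*)}l\bar\nu$ gives $N_\alpha^B$ and $\beta$, and the $\Lambda_b\to\Lambda_c\,l\bar\nu$ spectrum gives $N^\Lambda$.
Equation~\eqref{eq:main} then predicts the tauonic distribution of any mesonic doublet through $\Ord(\varepsilon)$ from measured distributions, the quark masses and $\alpha_s$.
This includes $B_s\to D_s^{(*)}\tau\bar\nu$, for which no use is made of $SU(3)$ symmetry.

\subsection{Sum rules for $\Omega_b\to\Omega_c$ and $\Omega_b\to\Omega_c^*$}
\label{sec:omega}

Here $s_\ell=s_{\ell'}=1$.
The overlap $L$ is diagonal in the light helicity $\lambda$, with entries $L_1=L_{-1}=\xi_1$ and $L_0=w\xi_1-(w^2-1)\xi_2$, where $\xi_{1,2}(w)$ are the leading IW functions~\cite{Baryons,EIMW3}.
The leading-order amplitudes are listed in Appendix~B of Ref.~\cite{EIMW3}.
Inserting $M_{\pm\pm}=M_0\pm M_\parallel$ and $|M_{+-}|^2+|M_{-+}|^2=2P_\perp$, we obtain Eq.~\eqref{eq:three} for each baryon separately,
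\begin{align}
W_{\Omega_c}&=\frac{(L_0+2L_1)^2}{9}\,\Delta_0+\frac{(L_0-2L_1)^2}{9}\,\Delta_\parallel+\frac{L_0^2}{9}\,\Delta_\perp\,,\\
W_{\Omega_c^*}&=\frac{2(L_0-L_1)^2}{9}\,\Delta_0+\frac{2(L_0+L_1)^2}{9}\,\Delta_\parallel+\frac{2L_0^2+6L_1^2}{9}\,\Delta_\perp\,.
\end{align}
In their sum all three coefficients equal $(L_0^2+2L_1^2)/3$, as required by Eq.~\eqref{eq:old}.

At zero recoil $L_0=L_1=1$.
In the small-velocity limit, in which Eq.~\eqref{eq:R} is exact, the total rates therefore satisfy $\Gamma_{\Omega_c}=\Gamma_D+\frac19\Gamma_{D^*}$ and $\Gamma_{\Omega_c^*}=\frac89\Gamma_{D^*}$.
With $\Gamma_{D^*}^{\rm SM}=3\,\Gamma_D^{\rm SM}$ in the same limit~\cite{EIMW2}, and with NP only in the tauonic modes, we find
\begin{align}
\frac{R_{\Omega_c}}{R_{\Omega_c}^{\rm SM}}=\frac34\,\frac{R_D}{R_D^{\rm SM}}+\frac14\,\frac{R_{D^*}}{R_{D^*}^{\rm SM}}\,,\qquad
\frac{R_{\Omega_c^*}}{R_{\Omega_c^*}^{\rm SM}}=\frac{R_{D^*}}{R_{D^*}^{\rm SM}}\,.
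\label{eq:ROmega}
\end{align}
The weights for $\Omega_c$ are those of Eq.~\eqref{eq:R} interchanged, so this mode mainly tests $R_D$.

At first order, the sum of the two channels obeys Eq.~\eqref{eq:main}.
With $K_\pm=K_x\pm iK_y$, we have $(\bm K\times\bm s)_z=\frac i2(K_+s_--K_-s_+)$, and the two terms contribute equally to the trace by reflection symmetry.
Equation~\eqref{eq:betaH} with $\kappa=-1$ gives
\begin{align}
\beta_{\Omega}=-\frac{L_1\langle1|K_+|0\rangle+L_0\langle0|K_+|{-1}\rangle}{\sqrt2\,(L_0^2+2L_1^2)}\,.
\end{align}
This is the only combination of the matrix elements of $k_i$ that enters, apart from the normalizations.

\subsection{Sum rules for excited states}
\label{sec:excited}

Consider $B\to X$ for a meson of spin $J'$ in a doublet with light spin $s_{\ell'}$, and let $L^2=|L_{1/2}|^2=|L_{-1/2}|^2$.
In the heavy-quark limit, the helicity-zero state contributes $L^2\Delta_0$ if the parity is $(-1)^{J'+1}$, and $L^2\Delta_\parallel$ otherwise.
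The states of helicity $\pm1$ give $N_\perp=L^2\,|\langle\frac12,\frac12;s_{\ell'},\frac12|J',1\rangle|^2$, that is,
\begin{align}
N_\perp=\frac{J'+1}{2J'}\,L^2\quad\text{for }J'=s_{\ell'}+\tfrac12\,,\qquad
N_\perp=\frac{J'}{2(J'+1)}\,L^2\quad\text{for }J'=s_{\ell'}-\tfrac12\,.
\end{align}
For the $P$-wave mesons, $L^2$ is given by the IW functions $\tau_{1/2}$ and $\tau_{3/2}$~\cite{IWtau,EIMW3}, and we obtain four separate sum rules,
\begin{align}
W_{D_0^*}&=2(w-1)\,\tau_{1/2}^2\,\Delta_\parallel\,,&
W_{D_1}&=(w+1)^2(w-1)\,\tau_{3/2}^2\big(\Delta_0+\tfrac14\Delta_\perp\big)\,,\nonumber\\
W_{D_1^*}&=2(w-1)\,\tau_{1/2}^2\,(\Delta_0+\Delta_\perp)\,,&
W_{D_2^*}&=(w+1)^2(w-1)\,\tau_{3/2}^2\big(\Delta_\parallel+\tfrac34\Delta_\perp\big)\,.
\label{eq:Pwave}
\end{align}
The two relations of Ref.~\cite{EIMW3} are the sums within each column.

At first order each doublet obeys Eq.~\eqref{eq:main}.
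At small recoil the coefficient $r_H$ is fixed by the excitation energy. Appendix~\ref{app:IW} gives the leading terms for $w\to1$,
\begin{align}
r_{\{D_0^*,D_1^*\}}\simeq\frac{\bar\Lambda'_{1/2}-\bar\Lambda_B}{\bar\Lambda_B\,\eta(1)\,(w-1)}\,,\qquad
r_{\{D_1,D_2^*\}}\simeq-\frac{\bar\Lambda'_{3/2}-\bar\Lambda_B}{2\,\bar\Lambda_B\,\eta(1)\,(w-1)}\,,
\label{eq:rP}
\end{align}
where the expansion in $\varepsilon$ is made first.
The fourth term of the sum rule is thus necessarily present, is enhanced at small recoil, and has opposite signs for the two doublets.
It is one source of deviation from the heavy-quark-limit relations among excited states studied in Ref.~\cite{Excited}.

\section{Summary and discussion}
\label{sec:summary}

We have extended the $b\to c$ heavy-quark sum rule to first order in $\Lambda_{\rm QCD}/m_Q$, for all spins and all dimension-six operators, and to all orders in $\alpha_s$.
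When channels are compared at the same $q^2$, the binding energies drop out of the quark-level amplitude.
The remaining corrections either act on the heavy-quark spins or tilt the quark decay axis.
For a doublet, the former change three normalizations and the latter adds one universal structure.
Four reference modes are therefore necessary and sufficient, and they give Eq.~\eqref{eq:main}, whose error is of second order.
No scalar or tensor form factor enters it, and for $B_{(s)}$ decays its coefficients can be taken from light-lepton data.

We have also shown that the sum over a doublet is not essential.
Every channel obeys the three-term relation~\eqref{eq:three} and the inequality~\eqref{eq:ineq} in the heavy-quark limit, and the spectrum of every narrow hadron obeys Eq.~\eqref{eq:five} at first order.
As applications, we obtained separate sum rules for $\Omega_c$, $\Omega_c^*$ and each $P$-wave charm meson.

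These results are statements within the HQET expansion at fixed $w>1$, and we have not evaluated the $\Ord(\varepsilon^2)$ remainder numerically.
It includes the hyperfine splittings, which matter near the endpoint of the $q^2$ spectrum.
For excited states, Eq.~\eqref{eq:rP} shows that the effective expansion parameter at small recoil is $(\bar\Lambda'-\bar\Lambda)/[m_c(w-1)]$.
This is not small for the physical $P$-wave mesons, so second-order terms may be important there, and the narrow-width approximation is a further limitation for $D_0^*$ and $D_1^*$.
No such enhancement arises for $\bar\Lambda'=\bar\Lambda$, which makes $B_s\to D_s^{(*)}$ and $\Omega_b\to\Omega_c^{(*)}$ the more favorable tests.
Equation~\eqref{eq:ROmega} relies on the small-velocity limit as well.

Experimentally, Eq.~\eqref{eq:main} calls for tauonic $q^2$ spectra, with $B\to D^*$ separated into its longitudinal and transverse parts.
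Equation~\eqref{eq:five} needs in addition a polarized $\Lambda_b$ sample, such as that from $Z$ decays.

\appendix

\section{Auxiliary relations}
\label{app:aux}

Differentiating Eq.~\eqref{eq:Mgeneral} at $\ph=\zh$ gives
\begin{align}
\frac{\partial M}{\partial\hat p_i}=U_i+(A_i-A'_i)\sigma_z+(S'+A_z-A'_z)\sigma_i+i\epsilon_{ij}U'_j\sigma_z-iU'_z\epsilon_{ij}\sigma_j\,.
\end{align}
Since $M_{\perp i}=A'_i-i\epsilon_{ij}U'_j$, this equals $\mathcal D_i+M_\parallel\sigma_i-M_{\perp i}\sigma_z$.
The last two terms are $-\frac i2\epsilon_{ij}[\sigma_j,M]$, which proves Eq.~\eqref{eq:tilt}.
The four terms of Eq.~\eqref{eq:D} give, in order,
\begin{align}
\epsilon_{ij}\mathcal D_i\sigma_j=(\zh\times\bm U)\cdot\bm\sigma-i\bm A_\perp\cdot\bm\sigma-2iA'_z\sigma_z-2iU'_z=-i\widetilde M\,,
\end{align}
which proves Eq.~\eqref{eq:DM}.
From $\sigma_zM\sigma_z=M_0+M_\parallel\sigma_z-\bm M_\perp\cdot\bm\sigma$ and $\sigma_iM\sigma_i=2M_0-2M_\parallel\sigma_z$, we also have
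\begin{align}
\tfrac12\tr(M^\dagger\sigma_zM\sigma_z)=P_0+P_\parallel-P_\perp\,,\qquad
\tfrac12\tr(M^\dagger\sigma_iM\sigma_i)=2(P_0-P_\parallel)\,.
\label{eq:sandwich}
\end{align}

A rotation of the lepton pair at fixed helicities rotates the components of $\Gamma$.
The average over all orientations removes products of a scalar and a vector, and gives $\overline{X_m^*Y_n}=\frac13\delta_{mn}\overline{\bm X^*\cdot\bm Y}$ for any two vectors.
Consequently,
\begin{align}
\re\overline{M_0^*U'_z}&=I_V\,,&\re\overline{\bm M_\perp^*\cdot(i\zh\times\bm U)}&=2I_V\,,\nonumber\\
\re\overline{M_\parallel^*A'_z}&=I_A\,,&\re\overline{\bm M_\perp^*\cdot\bm A_\perp}&=2I_A\,.
\end{align}
In particular, $\re\bar Q_0=2I_V$, $\re\bar Q_\parallel=2I_A$ and $\re\bar Q_\perp=2(I_V+I_A)$.

\section{Decay amplitudes}
\label{app:amp}

We decompose
\begin{align}
\Gamma=g_1+g_2\gamma^0+g_3\gamma_5+g_4\gamma^0\gamma_5
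+\bm e_1\cdot\bm\gamma+\bm e_2\cdot\bm\gamma\,\gamma^0+\bm e_3\cdot\bm\gamma\,\gamma_5+\gamma^0\bm e_4\cdot\bm\gamma\,\gamma_5\,.
\end{align}
Let $\sinh y_Q=p/m_Q$ and $\varphi_\pm=(y_c\pm y_b)/2$.
In the Dirac representation the spinors are $u_Q=\sqrt{2m_Q}\,\big(\cosh\frac{y_Q}{2}\,\chi,\ \sinh\frac{y_Q}{2}\,\bm\sigma\cdot\ph\,\chi\big)^T$.
Evaluating $\bar u_c\Gamma u_b$ and omitting the common factor $2\sqrt{m_bm_c}$, we obtain Eq.~\eqref{eq:Mgeneral} with
\begin{align}
S&=g_1\cosh\varphi_-+g_2\cosh\varphi_+\,,& S'&=-g_3\sinh\varphi_-+g_4\sinh\varphi_+\,,\nonumber\\
\bm U&=\bm e_1\sinh\varphi_++\bm e_2\sinh\varphi_-\,,&\bm U'&=\bm e_1\sinh\varphi_-+\bm e_2\sinh\varphi_+\,,\nonumber\\
\bm A&=\bm e_3\cosh\varphi_++\bm e_4\cosh\varphi_-\,,&\bm A'&=\bm e_3\cosh\varphi_-+\bm e_4\cosh\varphi_+\,.
\label{eq:tree}
\end{align}
The kinematic factors satisfy
\begin{align}
\sinh2\varphi_-=\frac{p\sqrt{q^2}}{m_bm_c}\,,\qquad
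\frac{\sinh\varphi_+}{\sinh\varphi_-}=\frac{m_b+m_c}{\sqrt{q^2}}\,,\qquad
\frac{\cosh\varphi_+}{\cosh\varphi_-}=\frac{m_b-m_c}{\sqrt{q^2}}\,.
\label{eq:kin}
\end{align}
For $\Gamma=\bm n_\pm\cdot\bm\gamma\,(1-\gamma_5)$, one has $\bm M_\perp=-e^{\pm\varphi_-}\bm n_\pm$ and $\widetilde{\bm M}_\perp=-e^{\pm\varphi_+}\bm n_\pm$.
These expressions, with $\varphi_+-\varphi_-=y_b$, give Eq.~\eqref{eq:fix}.

To prove the linear independence used in Sec.~\ref{sec:doublet}, suppose that $\sum_\alpha a_\alpha\bar P_\alpha+a\re\bar Q=0$ for all Wilson coefficients.
A purely scalar quark current contributes only to $\bar P_0$, and a purely pseudoscalar one only to $\bar P_\parallel$, so that $a_0=a_\parallel=0$.
For purely vector and purely axial-vector quark currents, Eqs.~\eqref{eq:tree} and \eqref{eq:kin} give
\begin{align}
\frac{\re\bar Q}{\bar P_\perp}=\frac{2(m_b+m_c)}{\sqrt{q^2}}\qquad\text{and}\qquad\frac{\re\bar Q}{\bar P_\perp}=\frac{2(m_b-m_c)}{\sqrt{q^2}}\,,
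\end{align}
respectively. The two values differ, and hence $a_\perp=a=0$.
Independence at tree level implies independence for the perturbative series.

\section{Subleading Isgur--Wise functions}
\label{app:IW}

For $B\to D^{(*)}$, let $\varepsilon_Q=\bar\Lambda_B/(2m_Q)$.
Equating the hadronic and quark-level expressions for $q^2$ gives $\cosh2\varphi_--1=(w-1)(1+2\varepsilon_b+2\varepsilon_c)$ to first order, and thus
\begin{align}
\tanh\varphi_-=\sqrt{\frac{w-1}{w+1}}\,\Big[1+\frac{2(\varepsilon_b+\varepsilon_c)}{w+1}\Big]\,.
\label{eq:tanh}
\end{align}
The factors $z_\alpha$ cancel in the ratio of two currents for the same final state.
In the form-factor convention of Ref.~\cite{BLPR}, Eqs.~\eqref{eq:Bamp} and \eqref{eq:tree} predict
\begin{align}
\sqrt{\frac{w-1}{w+1}}\,\frac{h_V}{h_{A_1}}&=\tanh\varphi_-\Big[1+\frac{2\beta m_c}{\sqrt{q^2}}\Big]\,,\nonumber\\
\sqrt{\frac{w-1}{w+1}}\,\frac{h_T}{h_S}&=\tanh\varphi_-\Big[1+\frac{2\beta(m_b+m_c)}{\sqrt{q^2}}\Big]\,,\label{eq:ratios}\\
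\sqrt{\frac{w+1}{w-1}}\,\frac{h_{T\parallel}}{h_P}&=\coth\varphi_-\Big[1+\frac{2\beta(m_b-m_c)}{\sqrt{q^2}}\Big]\,,\nonumber
\end{align}
for transverse $D^*$, $D$ and longitudinal $D^*$, respectively.
Here $h_{T\parallel}=h_{T_1}+\frac{w-1}{w+1}h_{T_2}-(w-1)h_{T_3}$.
The known tree-level results at first order~\cite{Luke,BLPR} are
\begin{align}
\frac{h_V}{h_{A_1}}&=1+\frac{2\,[\varepsilon_c+\varepsilon_b(1-2\eta)]}{w+1}\,,\qquad
\frac{h_T}{h_S}=1+\frac{2(\varepsilon_c+\varepsilon_b)(1-2\eta)}{w+1}\,,\nonumber\\
\frac{h_{T\parallel}}{h_P}&=1-\frac{2\,[\varepsilon_c+\varepsilon_b+2\eta(\varepsilon_c-\varepsilon_b)]}{w+1}\,.
\end{align}
The first ratio fixes $\beta$ to the value in Eq.~\eqref{eq:beta}.
The other two are then reproduced with no freedom left, which checks Eq.~\eqref{eq:Bamp} in all three polarization channels.
Since $p\beta$ and $\bar\Lambda_B\eta$ are defined by the same ratio of HQET matrix elements, Eq.~\eqref{eq:beta} receives no hard-gluon corrections.

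For a $P$-wave excitation near zero recoil, $L\simeq\sqrt{w^2-1}\;T_z$, where $\bm T$ is a vector operator between the two light multiplets.
In the $H_b$ rest frame, Eq.~\eqref{eq:eom} gives $k_z=(\bar\Lambda'-w\bar\Lambda)/\sqrt{w^2-1}$, so the matrix element of $k_z$ tends to $(\bar\Lambda'-\bar\Lambda)T_z$ for $w\to1$.
Rotational invariance at $w=1$ then implies $pK_i\to(\bar\Lambda'-\bar\Lambda)T_i$, which is the zero-recoil relation of Ref.~\cite{LLSW} in the present notation.
The identity $[\bm s^2,\bm T]=2i\,\bm T\times\bm s+2\bm T$, valid for any vector operator, yields
\begin{align}
\bm T\times\bm s=\frac i2\big[2+s_\ell(s_\ell+1)-s_{\ell'}(s_{\ell'}+1)\big]\bm T\,.
\end{align}
Inserting this into Eq.~\eqref{eq:betaH} and using $p\simeq m_bm_c\sqrt{w^2-1}/\sqrt{q^2}$, we find
\begin{align}
\beta_H\simeq\frac\kappa4\big[2+s_\ell(s_\ell+1)-s_{\ell'}(s_{\ell'}+1)\big]\,\frac{\bar\Lambda'-\bar\Lambda}{w^2-1}\,\frac{\sqrt{q^2}}{m_bm_c}\,.
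\end{align}
For $B$ decays $\kappa=-2$, and the bracket equals $2$ for $s_{\ell'}=\frac12$ and $-1$ for $s_{\ell'}=\frac32$.
Dividing by Eq.~\eqref{eq:beta} gives Eq.~\eqref{eq:rP}.

\end{document}
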